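# A Baire category proof of Shelah's theorem on expansions of ℕ with no end extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah used creature forcing to obtain an uncountable Borel family of subsets of $\omega$ such that the theory of $\mathbb N$, expanded by any uncountably many of them, has a model with no elementary end extension. We give a short proof of the full theorem by Baire category. The key step flips the tail of one row of a binary matrix. The construction also gives a perfect cone disjoint family of trees, whose existence Shelah left open.

## 1. Introduction

Let $\mathbb N=(\omega,0,1,+,\times,<)$. For $\mathcal A\subseteq\mathcal P(\omega)$, let $\mathbb N_{\mathcal A}$ be its expansion by a predicate for each member of $\mathcal A$. *Definable* means definable with parameters, and *end extension* means proper elementary end extension.

A subset $X$ of a model $M$ of arithmetic is a *class* if $X\cap[0,a)$ is coded in $M$ for every $a\in M$. Classes correspond exactly to the branches, meeting every level, of the tree of binary strings of $M$. The model is *rather classless* if all its classes are definable, that is, if this tree has no undefinable branch.

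**Theorem 1.** *There is a nonempty perfect set $\mathcal A\subseteq\mathcal P(\omega)$ with the following properties.*

1. *For every uncountable $\mathcal A'\subseteq\mathcal A$, no rather classless model of $\mathrm{Th}(\mathbb N_{\mathcal A'})$ has an end extension.*
2. *Each of these theories has a rather classless model, and hence a model with no end extension.*
3. *The family of subsets of $\omega$ definable in $\mathbb N_{\mathcal A}$ is Borel, indeed $F_\sigma$.*

This contains all four clauses of Shelah's main theorem [10, Theorem 2.1]. We use the numbering of the arXiv version of [10].

### Previous work

MacDowell and Specker [6] proved that every model of Peano arithmetic in a countable language has an end extension. Mills [7] showed that this fails for uncountable languages, by forcing over a nonstandard model. Enayat [1] found an expansion of the standard model with no proper conservative elementary extension. He asked whether some model of a theory $\mathrm{Th}(\mathbb N_{\mathcal A})$ has no end extension at all. Shelah [10] answered this with the theorem above; see also the survey [5]. I know of no other proof.

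Shelah's proof builds forcing notions from weighted creatures on finite permutation groups. It needs norm estimates, bigness and halving, continuous reading of names from [8], projections and amalgamations, and several partition lemmas. For clause 2 it quotes [9]. For Borel arithmetically closed families, see also [2].

### What is new

We replace all of the forcing by one symmetry argument (Lemma 2) and a direct construction (Proposition 3). Sections 2–4 prove clauses 1 and 3. Section 5 proves the case of [9] needed for clause 2, so that even this result need not be quoted. Section 6 settles the cone disjointness question of [10].

The idea is as follows. Our predicates code infinite binary matrices. An element $c$ above a model $M$ picks out column $c$ of each matrix. In an end extension of a rather classless model, these columns are definable when restricted to $M$. If the sum of two matrices has eventually constant rows, their $c$-th columns add up, on $M$, to the sequence of row limits. We arrange that this sequence is not of the form $p+q$, with $p$ defined without the second matrix and $q$ defined without the first.

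The strategy of using a rather classless model and comparing the definitions attached to two predicates is Shelah's. Flipping a tail is the classical device for showing that nonprincipal ultrafilters lack the Baire property; compare Feferman's argument with Cohen reals [3].

### Tools

Besides basic model theory, we use the following textbook facts about Polish spaces [4, 8.26, 8.38, 8.41, 19.1].

- A nonmeager Borel set is comeager in some nonempty open set. A Borel map has a continuous restriction to some comeager set.
- **Kuratowski–Ulam.** A Borel subset of $X\times Y$ is meager if and only if its section at $x$ is meager for comeager many $x\in X$.
- **Mycielski.** If $X$ is nonempty and perfect, and $R_k\subseteq X^k$ is comeager for each $k\ge1$, then there is a Cantor set $P\subseteq X$ such that, for all $k$, every $k$-tuple of distinct points of $P$ lies in $R_k$.

We identify sets with their characteristic functions, and add binary sequences and matrices entrywise modulo 2. Tuples of numbers are coded by recursive bijections $\langle\,\cdot\,\rangle$. A set is *arithmetical in* $Z_1,\dots,Z_k$ if it is definable in $(\mathbb N,Z_1,\dots,Z_k)$. There are countably many such definitions, and each gives a Borel function of $(Z_1,\dots,Z_k)$.

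## 2. Flipping a tail

Let $\mathrm{Mat}=2^{\omega\times\omega}$. For $B\in\mathrm{Mat}$, the entry in row $i$ and column $n$ is $B(i,n)$.

Let $E$ be the countable set of eventually constant binary sequences, with the **discrete** topology. We regard each $e\in E^\omega$ as a matrix with eventually constant rows, and define $\lim e\in2^\omega$ by
$$(\lim e)(i)=\lim_n e(i,n).$$
The product $\Omega=\mathrm{Mat}\times E^\omega$ is a Polish space.

Say that $(B,e)\in\Omega$ *splits over* $Z\subseteq\omega$ if $\lim e=p+q$ for some $p$ arithmetical in $B,Z$ and some $q$ arithmetical in $B+e,Z$. This is a Borel condition on $(B,e,Z)$.

**Lemma 2.** *For each $Z$, the pairs that split over $Z$ form a meager subset of $\Omega$.*

*Proof.* There are only countably many definitions. So it suffices to show that, for any Borel maps $\Phi,\Psi:\mathrm{Mat}\to2^\omega$, the Borel set
$$H=\{(B,e):\Phi(B)+\Psi(B+e)=\lim e\}$$
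is meager. Suppose instead that $H$ is comeager in a nonempty basic open set $U\times V$.

Choose a row $i$ on which $V$ imposes no restriction. After shrinking $U$ to a smaller basic open set, we may assume that $\Phi(B)(i)$ has a constant value $\varepsilon$ for comeager many $B\in U$. Then
$$H'=\{(B,e)\in H\cap(U\times V):\Phi(B)(i)=\varepsilon\}$$
is comeager in $U\times V$.

Choose $n_0$ beyond all columns in which $U$ imposes a restriction. Let $r$ be the matrix whose ones are exactly at the positions $(i,n)$ with $n\ge n_0$. The map
$$(B,e)\longmapsto(B+r,\ e+r)$$
is a homeomorphism of $U\times V$ onto itself, so it sends some point of $H'$ to a point of $H'$. These two points have the same value of $\Phi(B)(i)$ and the same matrix $B+e$, but opposite values of $(\lim e)(i)$. They cannot both lie in $H$, a contradiction. ∎

## 3. The perfect set

By coding triples, we regard a set $A\subseteq\omega$ as a sequence of matrices $A^0,A^1,\dots$.

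**Proposition 3.** *There is a Cantor set $\mathcal A\subseteq\mathcal P(\omega)$ that satisfies Theorem 1(3) and the following condition.*

> $(\star)$ *For all distinct $A,C\in\mathcal A$ and every finite $u\subseteq\mathcal A\setminus\{A,C\}$, there is $m$ such that $A^m+C^m\in E^\omega$ and*
> $$\lim(A^m+C^m)\ne p+q$$
> *whenever $p$ is arithmetical in $A,u$ and $q$ is arithmetical in $C,u$.*

*Proof.* Given a sequence $w=(B_m,e_m)_{m<\omega}\in\Omega^\omega$, define $A_x$ for $x\in3^\omega$ by
$$A_x^m=\begin{cases}0&\text{if }x(m)=0,\\ B_m&\text{if }x(m)=1,\\ B_m+e_m&\text{if }x(m)=2.\end{cases}$$
We shall take $\mathcal A=\{A_x:x\in P\}$ for suitable $w$ and $P$.

*Choice of $w$.* For $\bar x\in(3^\omega)^k$, let $Z_m(w,\bar x)$ be the recursive join of $\bar x$ and the sequence $(B_j,e_j)_{j\ne m}$. For fixed $k$ and $m$, consider the Borel set of all $(w,\bar x)$ such that $(B_m,e_m)$ splits over $Z_m(w,\bar x)$. Fixing every coordinate except $(B_m,e_m)$ fixes $Z_m(w,\bar x)$, and so gives a meager section by Lemma 2. By Kuratowski–Ulam, the set is meager.

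By Kuratowski–Ulam again and the Baire category theorem, we can fix $w$ so that, for every $k$, comeager many $\bar x\in(3^\omega)^k$ satisfy:

(a) for all $m$, the pair $(B_m,e_m)$ does not split over $Z_m(w,\bar x)$.

*Choice of $P$.* The following condition on $\bar x=(x_1,\dots,x_k)$ is open and dense:

(b) every element of $\{0,1,2\}^k$ equals $(x_1(m),\dots,x_k(m))$ for some $m$.

Also, each of the countably many Borel maps
$$\bar x\longmapsto\{n:(\mathbb N,A_{x_1},\dots,A_{x_k})\models\varphi(n)\}\tag{1}$$
has a continuous restriction to a comeager set.

Mycielski's theorem therefore gives a Cantor set $P\subseteq3^\omega$ with the following property. For each $k\geq 1$, let $P^{(k)}$ be the set of $k$-tuples of distinct points of $P$. Then (a) and (b) hold throughout $P^{(k)}$, and each map (1) has a continuous restriction to $P^{(k)}$.

*Verification of $(\star)$.* Let $\bar x=(x,y,z_1,\dots,z_l)$ be a tuple of distinct points of $P$. By (b), choose $m$ with
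$$x(m)=1,\qquad y(m)=2,\qquad z_1(m)=\dots=z_l(m)=0.$$
Then $A_x^m+A_y^m=e_m$. Put $Z=Z_m(w,\bar x)$. Each $A_{z_j}$ is computable from $Z$, the set $A_x$ is computable from $B_m,Z$, and $A_y$ is computable from $B_m+e_m,Z$. So (a) gives the conclusion of $(\star)$ for $A_x$, $A_y$ and $u=\{A_{z_1},\dots,A_{z_l}\}$.

Taking $p=q=0$ shows that $A_x\ne A_y$. Thus the continuous map $x\mapsto A_x$ is injective on $P$, and its image $\mathcal A$ is a Cantor set satisfying $(\star)$.

*Verification of Theorem 1(3).* The family of sets definable in $\mathbb N_{\mathcal A}$ is the union of the images of the sets $P^{(k)}$ under the countably many maps (1). Each $P^{(k)}$ is open in $P^k$, hence $\sigma$-compact. So this union is $\sigma$-compact. ∎

## 4. No end extensions

Fix $\mathcal A$ as in Proposition 3 and an uncountable $\mathcal A'\subseteq\mathcal A$. Let $T=\mathrm{Th}(\mathbb N_{\mathcal A'})$. We use the same letter for a member of $\mathcal A'$ and its predicate symbol.

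**Proposition 4.** *Suppose that $M\models T$, that $M\prec N$, and that $c\in N$ is above every element of $M$. Then for some $A\in\mathcal A'$ the set*
$$Y_A=\{\langle m,i\rangle\in M: N\models A^m(i,c)=1\}$$
*is not definable in $M$.*

*Proof.* Suppose that every $Y_A$ is definable. Let $u_A\subseteq\mathcal A'$ be a finite set containing $A$ and the predicates used in a definition of $Y_A$.

There are $A,C\in\mathcal A'$ with $C\notin u_A$ and $A\notin u_C$. Indeed, take a countably infinite $\mathcal A_0\subseteq\mathcal A'$, choose $C\in\mathcal A'$ outside the countable set $\bigcup_{A\in\mathcal A_0}u_A$, and then choose $A\in\mathcal A_0\setminus u_C$.

Put $u=(u_A\cup u_C)\setminus\{A,C\}$. Then $Y_A$ has a definition $\varphi(v,\bar a)$ whose extra predicates lie in $u\cup\{A\}$. Likewise, $Y_C$ has a definition $\psi(v,\bar b)$ whose extra predicates lie in $u\cup\{C\}$. Let $m$ be given by $(\star)$.

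Let $\lambda(i)$ be the formula "$A^m(i,n)\ne C^m(i,n)$ for all sufficiently large $n$". In the standard model it defines $\lim(A^m+C^m)$. Since the rows of $A^m+C^m$ are eventually constant, $T$ contains
$$\forall i\ \exists n_0\ \forall n>n_0\ \bigl[\lambda(i)\leftrightarrow A^m(i,n)\ne C^m(i,n)\bigr].$$
For $i\in M$ there is a witness $n_0$ in $M$, and $c>n_0$. By elementarity, $M\models\lambda(i)$ if and only if $\langle m,i\rangle$ belongs to exactly one of $Y_A$ and $Y_C$. Hence $M$ satisfies
$$\exists\bar y\,\exists\bar z\ \forall i\ \Bigl[\lambda(i)\leftrightarrow\neg\bigl(\varphi(\langle m,i\rangle,\bar y)\leftrightarrow\psi(\langle m,i\rangle,\bar z)\bigr)\Bigr].$$
As $m$ is standard, this is a sentence without parameters, so it holds in $\mathbb N_{\mathcal A'}$. There it gives $\lim(A^m+C^m)=p+q$, with $p$ arithmetical in $A,u$ and $q$ arithmetical in $C,u$. This contradicts $(\star)$. ∎

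*Proof of Theorem 1(1).* Let $N$ be an end extension of $M\models T$, and let $c\in N\setminus M$. For $a\in M$, the set $Y_A\cap[0,a)$ is coded in $N$ by a number below $2^a$, and this number belongs to $M$. So every $Y_A$ is a class of $M$. By Proposition 4, $M$ is not rather classless. ∎

## 5. Rather classless models

Theorem 1(2) follows from the next result, which is a case of the theorem of [9] quoted in [10]. We include a proof to make the paper self-contained, and claim no novelty for it.

**Theorem 5** (Shelah [9]). *The theory of any expansion of $\mathbb N$ has a rather classless model.*

Let $T$ be such a theory, in a language $L$, and fix a regular cardinal $\kappa>|L|+\aleph_0$. In a model of $T$, write $b|a$ for the coded string of the binary digits of $b$ in positions below $a$. For a class $X$, write $X|a$ for the coded string of the first $a$ values of its characteristic function.

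**Lemma 6.** *Let $M\models T$ have size at most $\kappa$. Let $\mathcal I$ be a family of at most $\kappa$ subsets of $M$, each of cofinality $\kappa$ in the order of $M$. There is $N\succ M$ of size at most $\kappa$, containing an element above $M$, with the following property.*

*If $I\in\mathcal I$, $b\in N$, and $b|a\in M$ for all $a\in I$, then some set $D$ definable in $M$ satisfies $D|a=b|a$ for all $a\in I$.*

*Proof.* By a *function* we mean a unary function definable in $M$. Call a set $S$ of functions *free* if
$$\Gamma(S)=\{v>d:d\in M\}\cup\{f(v)\ne d:f\in S,\ d\in M\}$$
is finitely satisfiable in $M$. The empty set is free, and so is the union of a chain of free sets.

List the pairs $(t,I)$, with $t$ a function and $I\in\mathcal I$, in order type at most $\kappa$. Build a free set by starting from $\emptyset$ and taking unions at limits. At the stage for $(t,I)$, add one function $v\mapsto t(v)|a$ with $a\in I$, if some such choice leaves the set free. Let $c$ realize $\Gamma$ of the final set in an elementary extension of $M$. Since $T$ has definable Skolem functions,
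$$N=\{t(c):t\text{ is a function}\}$$
is an elementary extension of $M$. It has size at most $\kappa$.

Suppose that $b=t(c)$ and $b|a\in M$ for all $a\in I$. Then no choice was available at the stage for $(t,I)$. So for each $a\in I$ there are a finite set $S$ of previously added functions and a number $k<\omega$ such that $M$ satisfies:

> $\theta(a)$: there is a set $F$ of at most $k$ elements such that, for all sufficiently large $v$, if $f(v)\notin F$ for all $f\in S$, then $t(v)|a\in F$.

There are fewer than $\kappa$ possible pairs $(S,k)$, so one pair works for cofinally many $a\in I$. Fix it. Then $\theta$ is a single first-order formula over $M$.

*Case 1: $\theta(a^*)$ holds for some $a^*\in M$ above $I$.* Take witnesses in $M$ and substitute $v=c$ in $N$. This gives $b|a^*\in F\subseteq M$. Let $D$ be the set of positions where this string has a one.

*Case 2: there is no such $a^*$.* Then the nonempty definable set $\theta(M)$ has no largest element, so it is unbounded in $M$. Hence $I$ is unbounded too, and the strings $b|a$, for $a\in M$, form a branch in $M$. We show that this branch is definable.

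Call a string $\sigma\in M$, of length $a$, *possible* if $M$ satisfies:

> for every set $F$ of at most $k$ elements, there are arbitrarily large $v$ such that $t(v)|a=\sigma$ and $f(v)\notin F$ for all $f\in S$.

This is a definable property. Every string on the branch is possible, because $c$ is a witness in $N$ for any given $F$ and lower bound in $M$.

There are no $k+1$ pairwise incomparable possible strings. To see this, choose $a$ above their lengths with $\theta(a)$. Each of them would have an extension in the set $F$ witnessing $\theta(a)$, which has at most $k$ elements.

It follows that, for some $a_0\in M$, all possible extensions of $b|a_0$ lie on the branch. Otherwise we could choose $k+1$ possible strings leaving the branch at successively higher positions, and these would be pairwise incomparable. The union of the possible extensions of $b|a_0$ is thus the characteristic function of the required definable set $D$. ∎

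*Proof of Theorem 5.* Starting from the given expansion of $\mathbb N$, build a continuous elementary chain $(M_\alpha)_{\alpha<\kappa^+}$ of models of size at most $\kappa$. Obtain $M_{\alpha+1}$, with an element $c_\alpha$ above $M_\alpha$, by applying Lemma 6 to $M_\alpha$ and
$$\mathcal I=\{M_\delta:\delta\le\alpha,\ \operatorname{cf}\delta=\kappa\}.$$
Each such $M_\delta$ has cofinality $\kappa$, since $(c_\beta)_{\beta<\delta}$ is increasing and cofinal in it. Let $M$ be the union of the chain, and let $X$ be a class of $M$.

The ordinals $\delta$ with $(M_\delta,X\cap M_\delta)\prec(M,X)$ form a club in $\kappa^+$. Choose one of cofinality $\kappa$. Then $X|a\in M_\delta$ for all $a\in M_\delta$.

Let $\alpha\ge\delta$ be least such that some $D\subseteq M$, definable with parameters from $M_\alpha$, satisfies
$$D|a=X|a\quad\text{for all }a\in M_\delta.$$
Such an $\alpha$ exists because $X\cap[0,c_\delta)$ is coded in $M$.

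Suppose that $\alpha>\delta$. A definition uses finitely many parameters, so $\alpha=\beta+1$ for some $\beta\ge\delta$. The binary code $b$ of $D\cap[0,c_\delta)$ lies in $M_{\beta+1}$, and $b|a=X|a\in M_\beta$ for all $a\in M_\delta$. By Lemma 6, we can replace $D$ by a set definable with parameters from $M_\beta$. This contradicts the minimality of $\alpha$.

So $\alpha=\delta$, and $X\cap M_\delta$ is definable in $M_\delta$. Since $(M_\delta,X\cap M_\delta)\prec(M,X)$, the same formula defines $X$ in $M$. ∎

This completes the proof of Theorem 1.

## 6. Two further consequences

Neither of the following is needed for Theorem 1.

### Ultrafilters

Let $\mathcal U$ be a nonprincipal ultrafilter on the algebra of subsets of $\omega$ definable in $\mathbb N_{\mathcal A'}$. It is *weakly definably closed* if $\{j:\{n:R(j,n)\}\in\mathcal U\}$ is definable for every definable relation $R$.

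For uncountable $\mathcal A'\subseteq\mathcal A$ there is no such ultrafilter, which is the conclusion of [10, Theorem 2.6]. Indeed, an element $c$ realizing the type given by $\mathcal U$ would make every $Y_A$ definable in $M=\mathbb N_{\mathcal A'}$, contrary to Proposition 4.

### Cone disjoint trees

Fix a recursive sequence $n_0<n_1<\cdots$, such as the one used in [10]. Let $\pi=(\pi_j)_{j<\omega}$, where $\pi_j$ is a permutation of $\{0,1\}^{n_j}$. This determines a tree $t_\pi$ whose $j$-th level is $\{0,1\}^{n_j}$. A node $\eta$ of level $j$ lies below a node $\nu$ of level $l>j$ when $\pi_j(\eta)$ is an initial segment of $\pi_l(\nu)$.

A perfect set of such sequences is *strongly pcd* (perfect cone disjoint) [10, Definition 2.4] if the following holds. Let $\pi^0,\dots,\pi^k$ be distinct members. For $s=0,1$, let $(\eta^s_j)_{j<\omega}$ be a branch of $t_{\pi^s}$ that is arithmetical in $t_{\pi^s},t_{\pi^2},\dots,t_{\pi^k}$. Then, for some $j$, the cone above $\eta^0_j$ in $t_{\pi^0}$ is disjoint from the cone above $\eta^1_j$ in $t_{\pi^1}$.

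The existence of such a set, even in a weaker form, is left open in [10].

**Corollary 7.** *A strongly pcd set exists.*

*Proof.* For $A\in\mathcal A$, let $\pi^A_j$ be the translation given by
$$\pi^A_j(\nu)(\langle m,i\rangle)=\nu(\langle m,i\rangle)+A^m(i,j)\qquad(\langle m,i\rangle<n_j).$$
The tree $t_{\pi^A}$ is computable from $A$, and the map $A\mapsto\pi^A$ is continuous. It is also injective: if $A\ne C$, then $(\star)$ with $p=q=0$ shows that some row of some $A^m+C^m$ is eventually 1. So its image is perfect.

Take $A,C,u,m$ as in $(\star)$. Let $\eta^0$ be a branch of $t_{\pi^A}$ arithmetical in $A,u$, and let $\eta^1$ be a branch of $t_{\pi^C}$ arithmetical in $C,u$. Then
$$p=\bigcup_j\pi^A_j(\eta^0_j)\qquad\text{and}\qquad q=\bigcup_j\pi^C_j(\eta^1_j)$$
are arithmetical in $A,u$ and in $C,u$, respectively.

Suppose that the cones above $\eta^0_j$ and $\eta^1_j$ share a node $\nu$, of level $l\ge j$. Below position $n_j$, the sequence $p$ agrees with $\pi^A_l(\nu)$, and $q$ agrees with $\pi^C_l(\nu)$. Adding cancels $\nu$, so
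$$p(\langle m,i\rangle)+q(\langle m,i\rangle)=A^m(i,l)+C^m(i,l)\qquad(\langle m,i\rangle<n_j).$$
If this happened for every $j$, we would have $p(\langle m,\cdot\rangle)+q(\langle m,\cdot\rangle)=\lim(A^m+C^m)$, contradicting $(\star)$. ∎
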